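\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\BAL}{\mathrm{BAL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The lower tail phase diagram for long odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condition the random graph $\cG(n,p)$ on having $H$-density at most $q^{e(H)}$. For which $(p,q)$ does it look like $\cG(n,q)$? We answer this question for all $0<q<p<1$ when $H$ is any sufficiently long odd cycle. To our knowledge, these are the first non-bipartite graphs whose lower tail phase diagram is known in full.

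Along the phase boundary, every non-constant optimizer is a block model with two blocks, or with $k\approx 1/(1-q)$ equal blocks. Every $k\ge2$ occurs, so a single cycle has infinitely many phases and infinitely many triple points. We also show that, for every non-bipartite $H$, the boundary is one continuous increasing curve, on which constant and non-constant optimizers coexist.
\end{abstract}

\maketitle

\section{Background}

Fix a graph $H$ and numbers $0<q<p<1$. We study the event that $\cG(n,p)$ has no more copies of $H$ than is typical for $\cG(n,q)$. We want to know its probability, and the structure of the graph when it occurs.

Both questions can be phrased in terms of graph limits \cite{Lov}. A \emph{graphon} is a symmetric measurable map $W\colon[0,1]^2\to[0,1]$. We identify graphons that agree up to null sets and relabeling. Put
\[
t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\prod_i dx_i,\qquad
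I_p(w)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p},
\]
and let $\EE$ denote integration over $[0,1]^2$. The \emph{lower tail variational problem} is
\[
\LT_p(H,q)=\min\{\EE I_p(W): t(H,W)\le q^{e(H)}\}.
\]
We call $\EE I_p(W)$ the \emph{cost} of $W$. By the large deviation principle of Chatterjee and Varadhan \cite{CV},
\[
\log\PP\bigl(t(H,\cG(n,p))\le q^{e(H)}\bigr)=-(1+o(1))\frac{n^2}{2}\LT_p(H,q),
\]
and with high probability the conditioned graph is close in cut distance to the set of minimizers. The point $(p,q)$ is \emph{replica symmetric} if the constant $q$ is a minimizer. Otherwise there is \emph{symmetry breaking}. The \emph{phase diagram} records which points are which.

Lubetzky and Zhao \cite{LZ} found the corresponding diagram for upper tails of regular graphs. They pointed out that the lower tail diagram was not known for a single non-bipartite graph. Zhao \cite{Zhao} proved replica symmetry for $q$ near $p$ and, for non-bipartite $H$, symmetry breaking for $q$ near $0$. He asked for the diagram of a non-bipartite graph, and for the minimizers at points of symmetry breaking.

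Recent progress concerns the limit $p\to0$ with $q/p$ fixed, which governs sparse random graphs by a theorem of Kozma and Samotij \cite{KS}. Chin \cite{Chin} showed that in this limit every non-bipartite $H$ has a single transition, of first order. Kwan and Pham \cite{KP} solved a penalized version of the limiting problem for triangles. Huang and Li \cite{HL} solved the limiting problem itself for triangles: each minimizer is constant or has two equal blocks. These results concern the corner of the diagram at the origin.

Here we determine the whole diagram for every odd cycle $C_\ell$ longer than an absolute constant. The main difficulty is that $\ell$ stays fixed while $p$ approaches $1$. In that range two blocks are not enough, and the boundary passes through infinitely many multipartite phases.

Multipartite patterns are familiar from the extremal problem for triangles \cite{Raz} and odd cycles \cite{IKY}. They appear as limits of exponential random graphs \cite{YRF} and in numerical studies of the edge--triangle model \cite{KRRS}. Disjoint near-cliques describe regular graphs with very many triangles \cite{HLM}. We need exact rather than asymptotic structure. As in \cite{NRS}, we obtain it by first locating the minimizer approximately and then using the optimality conditions. Our estimates must also be uniform in the number of blocks.

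Section~\ref{sec:results} states the results. Section~\ref{sec:general} treats general $H$ and derives the optimality conditions. Sections~\ref{sec:low} and~\ref{sec:high} prove the main theorem for $q$ up to $1/2$ and above $1/2$. Section~\ref{sec:open} lists open problems.

\section{Results}\label{sec:results}

Write $L(w)=\log\frac{w}{1-w}$ and $\theta=L(p)-L(q)>0$. Then
\begin{equation}\label{eq:shift}
\EE I_p(W)-I_p(q)=\EE I_q(W)-\theta(\EE W-q).
\end{equation}
Call $W$ a \emph{competitor at $q$} if $t(H,W)\le q^{e(H)}$ and $\EE W>q$. Define
\begin{equation}\label{eq:theta}
\theta_H(q)=\inf\Bigl\{\frac{\EE I_q(W)}{\EE W-q}: W\text{ is a competitor at }q\Bigr\}.
\end{equation}
By \eqref{eq:shift}, $(p,q)$ is replica symmetric if and only if $\theta\le\theta_H(q)$. We abbreviate $\theta_{C_\ell}$ to $\theta_\ell$.

\subsection{Odd cycles}

A graphon \emph{has $k$ blocks} if there is a partition $\Omega_1,\dots,\Omega_k$ of $[0,1]$, and none with fewer parts, such that it is constant on each $\Omega_i\times\Omega_j$. Let $\BAL^k_{a,b}$ be the graphon with $k$ parts of equal measure, value $a$ inside the parts and value $b$ between them. Let $\cB$ consist of the graphons with two blocks and the graphons $\BAL^k_{a,b}$.

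\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that the following hold for every odd $\ell\ge\ell_0$ and all $0<q<p<1$.
\begin{enumerate}
\item[(a)] The infimum defining $\theta_\ell(q)$ is attained in $\cB$. Thus the constant $q$ minimizes $\LT_p(C_\ell,q)$ if and only if no feasible member of $\cB$ has smaller cost.
\item[(b)] If $L(p)-L(q)\le(1+(1-q)^\ell)\,\theta_\ell(q)$, then every non-constant minimizer $W$ satisfies one of the following:
\begin{itemize}
\item $W$ has two blocks, and $\frac1{1-q}<3.5$;
\item $W=\BAL^k_{a,b}$ with $k\ge3$ and $a<b$, and $k-0.1\le\frac1{1-q}\le k+1.1$.
\end{itemize}
\end{enumerate}
\end{theorem}

Part (a) expresses the phase boundary $L(p)=L(q)+\theta_\ell(q)$ through a minimization in at most four real variables. For example, when $q\ge5/7$,
\[
\theta_\ell(q)=\min\Bigl\{\frac{I_q(a)+(k-1)I_q(b)}{a+(k-1)b-kq}:\ a<b,\ \ (a+(k-1)b)^\ell-(k-1)(b-a)^\ell=(kq)^\ell\Bigr\},
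\]
where $k$ takes at most two values. Part (b) solves the variational problem on the whole boundary, and in a strip of the symmetry breaking region next to it.

\begin{corollary}\label{cor:phases}
Let $\ell\ge\ell_0$ be odd and let $k\ge2$. There is a nonempty open set of $(p,q)$ on which every minimizer of $\LT_p(C_\ell,q)$ has exactly $k$ blocks. There is also a point $(p,q)$ at which the constant, a graphon with $k$ blocks and a graphon with $k+1$ blocks are all minimizers.
\end{corollary}

So, for every $k$, merely conditioning on having few copies of one fixed cycle can make $\cG(n,p)$ split into exactly $k$ classes.

\subsection{General subgraphs}

The next theorem extends the single threshold of \cite{Chin} from the sparse limit to all $p$.

\begin{theorem}\label{thm:general}
Let $H$ be non-bipartite. The equation $L(p)=L(q)+\theta_H(q)$ defines a continuous, strictly increasing function $q=q_H(p)\in(0,p)$ of $p\in(0,1)$. The constant $q$ is the unique minimizer of $\LT_p(H,q)$ when $q_H(p)<q<p$. It is one of at least two minimizers when $q=q_H(p)$, and it is not a minimizer when $0<q<q_H(p)$.
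\end{theorem}

\subsection{Long cycle limit}

Let $S(u)=-u\log u-(1-u)\log(1-u)$. For $0<\eps<1/2$ define
\begin{equation}\label{eq:gammastar}
\gamma^*(\eps)=\min\Bigl\{\frac{S(\eps)-\sum_{i}s_i^2S(\eps/s_i)}{(k-1)\eps^2}:\ k\ge2,\ \ s_1,\dots,s_k\ge\eps,\ \ \sum_i s_i=1\Bigr\}.
\end{equation}
When $1/\eps>2+\sqrt2$, the minimum is attained by $\lfloor1/\eps\rfloor$ equal parts (Fact~\ref{fact:blocks}).

\begin{theorem}\label{thm:limit}
Let $\ell\to\infty$ through odd values, and fix $c>0$. Uniformly for $\frac12+c\le q<1$,
\[
\theta_\ell(q)=(1+o(1))\,\frac{\ell\, q^{\ell-1}}{(1-q)^{\ell-2}}\,\gamma^*(1-q).
\]
At the boundary point with $q=2/3$, for large $\ell$, every non-constant minimizer has two blocks of unequal size.
\end{theorem}

In particular the unbalanced graphons cannot be dropped from $\cB$.

\section{The boundary curve and the optimality conditions}\label{sec:general}

We use the following standard facts \cite{Lov,CV}. The space of graphons is compact in cut distance. Subgraph densities and eigenvalues are continuous on it, and $\EE f(W)$ is lower semicontinuous when $f$ is continuous and convex. Cut norm convergence to a $\{0,1\}$-valued graphon implies $L^1$ convergence.

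\subsection{General subgraphs}

The proof of Theorem~\ref{thm:general} adapts Chin's argument and the dilation $W\mapsto sW$ of \cite{Zhao}. We need the inequality
\begin{equation}\label{eq:chin}
(\EE W)^{e(H)}-t(H,W)\le2^{e(H)}\|W-\EE W\|_2^3,
\end{equation}
which holds for every graphon \cite[Section 3]{Chin}. For cycles it also follows from \eqref{eq:spectral} below.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $W$ be a competitor at $q$ whose ratio in \eqref{eq:theta} is at most $R$. Since $I_q''\ge4$, \eqref{eq:chin} gives
\[
2\|W-q\|_2^2\le R(\EE W-q)\le R\,(2/q)^{e(H)}\|W-q\|_2^3.
\]
So $\|W-q\|_2$, and hence $\EE W-q$, is bounded below in terms of $R$ and a lower bound on $q$. A limit of competitors at $q_n\to q\in(0,1)$ with bounded ratios is therefore a competitor at $q$. It follows that $\theta_H$ is lower semicontinuous and positive, and that the infimum is attained when it is finite.

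A competitor at $q$ is a competitor at all slightly larger values, so $\theta_H$ is upper semicontinuous from the right. For $0<s<1$, the graphon $sW$ is a competitor at $sq$. Moreover
\[
s^{-1}I_{sq}(sw)=\int_q^w\frac{w-v}{v(1-sv)}\,dv
\]
is strictly increasing in $s$ when $w\ne q$. Hence $\theta_H(sq)<\theta_H(q)$ whenever $\theta_H(q)<\infty$. Finally, $\BAL^2_{0,1}$ is a competitor at every $q<1/2$.

Thus $\theta_H$ is finite exactly on an interval $(0,\bar q)$, where it is continuous and strictly increasing. If $\bar q<1$, it tends to infinity at $\bar q$. So $L+\theta_H$ is an increasing homeomorphism from $(0,\bar q)$ onto the real line. The theorem follows from \eqref{eq:shift}.
\end{proof}

\subsection{Entropy inequalities}

Put $h(w)=w\log w-w+1$ and $\Gamma(u)=S(u)/(u(1-u))$. Note that $\Gamma(u)=\log(1/u)+1+o(1)$ as $u\to0$.

\begin{fact}\label{fact:ent}
Let $u,v,w\in[0,1]$.
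\begin{enumerate}
\item[(a)] $I_p(pw)\ge I_p(0)h(w)$.
\item[(b)] $I_\eps(u)\ge c\,\Gamma(\eps)(u-\eps)^2$ for $0<\eps<1/2$, with an absolute constant $c>0$.
\item[(c)] $|S(u)-S(v)|\le S(|u-v|)\le K|u-v|+e^{-K}$ for all $K>0$.
\item[(d)] $S(uv)\le S(u)+uS(v)$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $I_p(pw)=\int_0^1(1-w/v)_+\frac{p}{1-pv}\,dv$. Both factors increase with $v$, so (a) is Chebyshev's integral inequality. Hoeffding \cite{Hoe} proved (b) with the coefficient $L(1-\eps)/(1-2\eps)$. Part (c) follows from concavity and $S(u)\le u\log(e/u)$. Part (d) is the chain rule for entropy.
\end{proof}

\subsection{Minimizers for odd cycles}

From now on $H=C_\ell$ with $\ell$ odd and large. We treat kernels as operators on $L^2[0,1]$. Thus $W^j$ always denotes an operator power, and $t(C_\ell,W)=\tr W^\ell$. The \emph{row} of a vertex $x$ is $W_x=W(x,\cdot)$.

Suppose that all rows of $W_0$ have integral $q$, and that $t(C_\ell,W_0)=q^\ell-D$. Then
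\begin{equation}\label{eq:test}
t\bigl(C_\ell,(1-\tau)W_0+\tau\bigr)=(q+\tau(1-q))^\ell-(1-\tau)^\ell D .
\end{equation}
If $D>0$, this gives competitors for small $\tau>0$. Taking $W_0=\BAL^2_{a,b}$ with $a<b$ and $a+b=2q$ shows that $\theta_\ell$ is finite on $(0,1)$.

The first condition in the next lemma is the usual Lagrange condition, as in \cite{Zhao}. The second comes from varying vertices, in the spirit of \cite{Raz}.

\begin{lemma}\label{lem:opt}
Let $W$ minimize $\LT_p(C_\ell,q)$. Then $t(C_\ell,W)=q^\ell$. There is $\Lambda>0$ such that, after a change on a null set,
\begin{equation}\label{eq:EL}
L(W(x,y))=L(p)-\Lambda W^{\ell-1}(x,y)\qquad\text{for all }x,y,
\end{equation}
and every row minimizes
\[
G(f)=\int I_p(f)+\frac\Lambda2\ip{f}{W^{\ell-2}f}
\]
among measurable $f\colon[0,1]\to[0,1]$. Moreover $0<W<p$, $\EE I_p(W)\le\frac12I_p(0)$, and every row has integral at least $p/20$.
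\end{lemma}

\begin{proof}
If the constraint were slack, moving $W$ towards the constant $p$ would lower the cost.

We use two kinds of perturbation. Each changes the pair (cost, cycle density) by at most $\tau v+O(\tau^2)$ in each coordinate, for a vector $v\in\mathbb R^2$. The first replaces $W$ by $W+\tau(W'-W)$ for a graphon $W'$. By convexity we may take
\[
v=\bigl(\EE I_p(W')-\EE I_p(W),\ \ell\ip{W^{\ell-1}}{W'-W}\bigr).
\]
For the second, regard $W$ as a graphon on the vertex set $[0,1]^2$ that ignores the second coordinate. Give a prescribed row $f$ to the vertices in $X\times J$, where $X$ is measurable and $J$ is an interval of length $\tau$. Here
\[
v=\int_X\Bigl(2\int\bigl(I_p(f)-I_p(W_x)\bigr),\ \ell\ip{f}{W^{\ell-2}f}-\ell\ip{W_x}{W^{\ell-2}W_x}\Bigr)\,dx.
\]
Finitely many perturbations can be made at once, with interactions $O(\tau^2)$. So the convex cone generated by these vectors misses the open negative quadrant. Hence some nonzero $(c_1,c_2)\ge0$ has nonnegative inner product with all of them. The choice $W'=0$ shows $c_1>0$, and $W'=p$ shows $c_2>0$.

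Put $\Lambda=\ell c_2/c_1$. The first family gives \eqref{eq:EL} almost everywhere. The second, applied to a countable dense set of $f$, shows that almost every row minimizes $G$. Redefine $W$ by \eqref{eq:EL}, and replace the exceptional vertices by copies of an ordinary one. Then $0<W<p$ by \eqref{eq:EL}.

The graphon $\BAL^2_{0,p}$ is feasible, which gives the bound on the cost. By \eqref{eq:EL},
\begin{equation}\label{eq:Grow}
\min G=G(W_x)=\int\bigl(I_p(W_x)-\tfrac12W_xI_p'(W_x)\bigr)\qquad\text{for all }x.
\end{equation}
Convexity gives $-wI_p'(w)\le I_p(0)-I_p(w)$. Averaging over $x$, we get $\min G\le\frac34I_p(0)$. By Fact~\ref{fact:ent}(a), $h(\int W_x/p)\le\frac34<h(\frac1{20})$.
\end{proof}

Let $W$ be a non-constant minimizer, and put $d=\EE W$. By \eqref{eq:shift},
\begin{equation}\label{eq:beats}
0<\EE I_q(W)\le\theta(d-q).
\end{equation}
Let $\rho\ge d$ be the top eigenvalue of $W$, and let $\phi>0$ be its unit eigenfunction. Eigenfunctions are defined at every point by the eigenvalue equation. Write $W=\rho\,\phi\otimes\phi-V$ and $A=\Lambda\rho^{\ell-1}$. Then
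\begin{equation}\label{eq:spectral}
\rho^\ell-t(C_\ell,W)=\tr V^\ell,\qquad \|V\|_2^2=\|W\|_2^2-\rho^2\le\|W-d\|_2^2\le\|W-q\|_2^2 .
\end{equation}

For two vertices $x,x'$ write $z=W_x-W_{x'}$, $\Delta L=L(W_x)-L(W_{x'})$ and $\Delta\phi=\phi(x)-\phi(x')$. From \eqref{eq:EL} and $G(W_x)=G(W_{x'})$ we get
\begin{gather}
\Delta L=-\Lambda W^{\ell-2}z=-A\,\Delta\phi\,\phi+\Lambda V^{\ell-2}z,\label{eq:diff}\\
2\int I_{W(x',y)}(W(x,y))\,dy=-\Lambda\ip{z}{W^{\ell-2}z}.\label{eq:tworows}
\end{gather}
The number $A$ can be enormous. The next lemma removes it from our estimates.

\begin{lemma}\label{lem:harnack}
Let $M=\|\Lambda V^{\ell-2}z\|_\infty$. Then $A|\Delta\phi|\inf\phi\le M$ and $\|\Delta L\|_\infty\le(1+\sup\phi/\inf\phi)M$.
\end{lemma}

\begin{proof}
We may assume $\Delta\phi\ge0$. If the first bound failed, \eqref{eq:diff} would give $z<0$ everywhere. This contradicts $\ip z\phi=\rho\Delta\phi$. The second bound follows from the first and \eqref{eq:diff}.
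\end{proof}

To prove Theorem~\ref{thm:main}(b), we consider an arbitrary sequence of tuples $(\ell,p,q,W)$ with $\ell\to\infty$. We assume that $\theta\le(1+(1-q)^\ell)\theta_\ell(q)$ and that $W$ is a non-constant minimizer. It suffices to show that the conclusion holds along a subsequence, so we pass to subsequences freely. The positive constants $c,C$ do not vary along the sequence, but may change from line to line. All estimates are uniform over vertices and blocks. We may assume that $q\le\frac12+o(1)$ or that $q\ge\frac12+c$.

\section{Densities up to one half}\label{sec:low}

\begin{proposition}\label{prop:low}
If $q\le\frac12+o(1)$, then $W$ has two blocks for large $\ell$.
\end{proposition}

\subsection{Approximate structure}

Testing with $\BAL^2_{0,1}$ and using the monotonicity of $\theta_\ell$, we get
\begin{equation}\label{eq:thetalow}
\theta\le\frac{2}{1/2-q}\quad\text{if }\tfrac14\le q<\tfrac12,\qquad\theta\le8\quad\text{if }q\le\tfrac14 .
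\end{equation}
For $\frac12\le q\le\frac12+o(1)$, take $W_0=\BAL^2_{2q-1,1}$ and $\tau=(\frac{1-q}q)^\ell/(10\ell)$ in \eqref{eq:test}. This gives a competitor with ratio $O(1/\tau)$. By monotonicity, $\theta\le e^{o(\ell)}$ in all cases.

\begin{lemma}\label{lem:bip}
After relabeling, $W/p\to\BAL^2_{0,1}$ in $L^1$.
\end{lemma}

\begin{proof}
Let $-\mu$ be the least eigenvalue of $W$. Since $I_q''\ge1/p$ on $(0,p]$, \eqref{eq:beats} and \eqref{eq:spectral} give
\begin{equation}\label{eq:mu}
\frac{\|V\|_2^2}{2p\theta}\le d-q\le\frac{\rho^\ell-q^\ell}{\rho^{\ell-1}}\le\Bigl(\frac\mu\rho\Bigr)^{\ell-2}\frac{\|V\|_2^2}{\rho}.
\end{equation}
As $\rho\ge p/20$ and $\mu\le\rho$, it follows that $\mu/\rho\to1$.

Let $X$ be a cut limit of $W/p$, with top eigenvalue $\rho_X$. Fact~\ref{fact:ent}(a) gives $\EE h(X)\le\frac12<h(\frac16)$, so $\rho_X\ge\EE X>\frac16$. Also $Xf=-\rho_Xf$ for some $f\ne0$. Then $|f|$ maximizes the Rayleigh quotient, so $Xf_\pm=\rho_Xf_\mp$. Thus the supports of $f_+$ and $f_-$ are the two sides of a bipartite piece of $X$ that has no edges to the remaining vertices.

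If this piece has measure $y$, then $\rho_X\le y/2$, so $y>\frac13$. Since $h(0)=1$, the support of $X$ has measure at least $\frac12$. Hence $y^2/2+(1-y)^2\ge\frac12$, which forces $y=1$. Equality now holds throughout, and $X=\BAL^2_{0,1}$.
\end{proof}

We may therefore write $W=\rho\,\phi\otimes\phi-\mu\,\xi\otimes\xi+E$, where $\rho,\mu=(\frac12+o(1))p$, $\xi$ is a unit eigenfunction, and $\|E\|_2=o(p)$. The two \emph{sides} are $\Omega_1=\{\xi\ge0\}$ and $\Omega_2=\{\xi<0\}$. Their measures tend to $\frac12$, and $\phi$ and $|\xi|$ tend to $1$ in $L^2$. Let $g_i(x)$ be the average of $W_x/p$ on $\Omega_i$. Then
\begin{equation}\label{eq:phixi}
\phi=g_1+g_2+o(1),\qquad\xi=g_2-g_1+o(1),\qquad g_1+g_2\ge\tfrac1{10}-o(1).
\end{equation}

Put $B=\Lambda\mu^{\ell-1}\le A$, $\psi=\Lambda W^{\ell-1}$ and $\Theta=1+I_p(0)$. Pointwise,
\begin{equation}\label{eq:ptwise}
0\le\Lambda W^{\ell-2}\le CA/p,\qquad 0\le\psi\le CA,\qquad pe^{-\psi}\le W\le pe^{\Theta-\psi}.
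\end{equation}
By Lemma~\ref{lem:bip}, this implies $A\to\infty$. By \eqref{eq:thetalow}, $\theta=O(\Theta)$. We consider two cases.

\subsection{The case $A/\Theta\to\infty$}

For every $x$,
\[
A\rho\bigl(\phi(x)^2-\xi(x)^2-o(1)\bigr)\le2G(W_x)\le2I_p(0)\le2p\Theta .
\]
So $g_1g_2=o(1)$. By \eqref{eq:phixi}, each row of $W/p$ has average $o(1)$ on its own side and at least $c$ on the other side. On pairs from the same side, $\psi\ge A\,\phi\otimes\phi-o(A)\ge cA$, and hence $W\le pe^{-cA}$.

We claim that $\psi=o(1)$ on $\Omega_1\times\Omega_2$. Let $Y=\Lambda p^4\ip{1_{\Omega_1}}{W^{\ell-5}1_{\Omega_2}}$. For $x\in\Omega_i$ we have $W^2(x,\cdot)\le p^2(1_{\Omega_i}+e^{-cA})$. So $\psi\le Y+o(1)$ on $\Omega_1\times\Omega_2$. We bound $Y$ in two ways.

First, a walk of even length from $\Omega_1$ to $\Omega_2$ has a step inside a side. The part of $W$ inside the sides has norm at most $pe^{-cA}$, so $Y\le C\ell Ae^{-cA}$.

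Second, all but $o(1)$ of the vertices $x\in\Omega_i$ have $W_x/p$ within $o(1)$ in $L^1$ of the indicator of the other side. For these, $W^2(x,\cdot)\ge cp^21_{\Omega_i}$. Therefore
\[
cpY\le\EE[W\psi]=\Lambda q^\ell=A\rho(q/\rho)^\ell .
\]
By \eqref{eq:mu}, $\rho-q\ge cp/\theta\ge cp/A$. So $Y\le CAe^{-c\ell/A}$. The first bound is $o(1)$ if $A\ge\sqrt\ell$, and the second is $o(1)$ otherwise. This proves the claim.

Let $D_{\rm in}$ be the supremum of $|\psi(x,y)-\psi(x',y)|$ over $x,x',y$ on one side. Let $D_{\rm out}$ be the same supremum with $x,x'$ on one side and $y$ on the other. Insert the bound $|z|\le(W_x+W_{x'})|\Delta L|$ into \eqref{eq:diff}. This gives
\[
|\psi(x,y)-\psi(x',y)|\le D_{\rm out}\bigl(\psi(x,y)+\psi(x',y)\bigr)+CAe^{-cA}D_{\rm in}.
\]
By the claim, $D_{\rm out}\le CAe^{-cA}D_{\rm in}$. By \eqref{eq:ptwise}, $D_{\rm in}\le CAD_{\rm out}$. So both vanish, and $W$ has two blocks.

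\subsection{The case $A=O(\Theta)$}

Here $p\to1$. So $q\to\frac12$ by \eqref{eq:thetalow}, and $\Theta=\theta+O(1)$. Since $\Lambda\le e^{O(\ell)}$, we have $\Lambda\|E\|_2^{\ell-3}\le e^{-\ell}$. Thus
\[
\Lambda V^{\ell-2}z=-B\,\Delta\xi\,\xi+O(e^{-\ell}\|z\|_2),\qquad\text{where }\Delta\xi=\xi(x)-\xi(x').
\]
Since $\|z\|_2\le\|\Delta L\|_\infty$, Lemma~\ref{lem:harnack} yields
\begin{equation}\label{eq:H}
\|\Delta L\|_\infty\le CB|\Delta\xi|,\qquad A|\Delta\phi|\inf\phi\le B|\Delta\xi|\,(\sup|\xi|+o(1)).
\end{equation}
With Lemma~\ref{lem:bip}, this shows that $B\to\infty$ and $L(W)=O(B)$.

Let $X$ be the complete bipartite graphon with sides $\Omega_1,\Omega_2$, and let $\delta=\|W-X\|_1=o(1)$. Choose $x_i\in\Omega_i$ with $\|W_{x_i}-X_{x_i}\|_1=O(\delta)$. Put $\omega=-L(W(x_1,x_1))$ and $\omega'=L(W(x_1,x_2))$. By \eqref{eq:H}, outside a set of measure $o(1)$, the function $L(W_{x_1})$ equals $-\omega+o(B)$ on $\Omega_1$ and $\omega'+o(B)$ on $\Omega_2$. In particular $\omega,\omega'\ge-o(B)$.

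For any $x$, put $a=g_1(x)$ and $b=1-g_2(x)$. Then \eqref{eq:tworows} with $x'=x_1$ reads
\begin{equation}\label{eq:ab}
a\omega+b\omega'=\tfrac12B(a+b)^2-A\rho(\Delta\phi)^2+o(B),\qquad\Delta\phi=a-b+o(1).
\end{equation}
For $x=x_2$ we have $a,b\to1$, and $A(\Delta\phi)^2=O(B|\Delta\phi|)=o(B)$. Hence
\begin{equation}\label{eq:omega}
\omega+\omega'=(2+o(1))B.
\end{equation}
We may assume that either $A\ge(1+c)B$ or $A/B\to1$.

\begin{lemma}\label{lem:delta}
If $A/B\to1$, then $\delta=o(1/\Theta)$.
\end{lemma}

\begin{proof}
We have $\rho-\mu=o(1/\ell)$ and $(q/\rho)^\ell=1-(\mu/\rho)^\ell+o(1)\to0$. Also
\begin{equation}\label{eq:parseval}
\rho^2+\mu^2+\|E\|_2^2+\EE[W(1-W)]=d\le\rho,
\end{equation}
so $\mu\le\frac12$. Hence $\ell(\frac12-q)\to\infty$, and \eqref{eq:thetalow} gives $\Theta=o(\ell)$.

Now $I_p(w)=I_p(0)-L(p)w-S(w)$ and $\EE S(W)\to0$. So the bound $\EE I_p(W)\le\frac12I_p(0)$ gives $d\ge\frac12-o(1/\Theta)$. Thus $d,\rho,\mu$ all equal $\frac12+o(1/\Theta)$. By \eqref{eq:parseval}, $\|E\|_2^2$ and $\EE[W(1-W)]$ are $o(1/\Theta)$.

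The spectral gap gives $\|f-\phi\|_2^2\le C(\rho-\ip f{Wf})$ for every unit vector $f\ge0$. Applying this to $f=1$ and $f=|\xi|$, we get $\|W-X\|_2^2=o(1/\Theta)$. Finally, $\delta=\|W-X\|_2^2+\EE[W(1-W)]$.
\end{proof}

\begin{lemma}\label{lem:allrows}
Every vertex $x$ satisfies $\|W_x-X_x\|_1=o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:phixi}, it suffices to show that $(g_1(x),g_2(x))$ is within $o(1)$ of one of the \emph{corners} $(0,1)$ and $(1,0)$. If $A\ge(1+c)B$, then \eqref{eq:ab} and \eqref{eq:omega} give
\[
2\min(a,b)\le2ab-\tfrac c2(a-b)^2+o(1).
\]
So $a-b=o(1)$ and $a(1-a)=o(1)$, as required.

Suppose that $A/B\to1$. For $v\in[0,1]^2$ let $f_v=v_11_{\Omega_1}+v_21_{\Omega_2}$, and put
\[
Q(v)=G(f_v)-\min G+\int S(f_v).
\]
This is a quadratic polynomial, convex in each variable, with gradient $O(\Theta)$. Also $Q(v)\ge\int S(f_v)$.

By the eigenvalue equations, $\phi$ and $\xi$ are within $O(\delta)$ in $L^1$ of functions that are constant on each side. So averaging a row over the sides increases $G$ by at most $O(A\delta+e^{-\ell})=o(1)$. If $v$ is the pair of averages of a row, it follows that $Q(v)\le\int S(f_v)+o(1)\le1$. Taking the rows of $x_1$ and $x_2$ shows that $Q=o(1)$ at both corners.

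It remains to show that $Q\to\infty$ uniformly away from the corners. Each edge of the square starts at a corner, $Q$ is convex along it, and $Q\ge S(\tau)/3$ at distance $\tau$ from that corner. Since $S(\tau)/\tau\to\infty$ as $\tau\to0$, the assertion holds on the edges. For the same reason, $Q(\tau,1-\tau)=K\tau(1-\tau)+o(1)$ with $K\to\infty$. So $Q$ has second derivative $-2K$ in the direction $(1,-1)$.

Every point lies on a chord in this direction. If the point is far from the corners, then either both ends of its chord are far from the corners, or the point is far from both ends. In each case $Q\to\infty$.
\end{proof}

Now $\phi=1+o(1)$ and $|\xi|=1+o(1)$ everywhere. By \eqref{eq:H}, $L(W)=-\omega+o(B)$ on all of $\Omega_1^2$, and $L(W)=\omega'+o(B)$ on all of $\Omega_1\times\Omega_2$. By \eqref{eq:omega}, $W$ is within $e^{-B/2}$ of $X$ on one of these two sets. So there is a side $\Omega_*$ such that, for all $x,x'\in\Omega_1$,
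\begin{equation}\label{eq:stiff}
|z|\le e^{-B/2}\min(1,|\Delta L|)\qquad\text{outside }\Omega_*.
\end{equation}
The same holds for $x,x'\in\Omega_2$, possibly with a different $\Omega_*$.

Suppose first that $A\ge(1+c)B$. Let $D$ be the larger of the oscillations of $\xi$ on the two sides. By \eqref{eq:H}, $\phi$ oscillates by at most $(1-c)D$ on each side. Choose $\lambda=\pm1+o(1)$ with $|\xi-\lambda\phi|\le CD$ on $\Omega_*$. For $x,x'$ on the same side,
\[
|\mu\Delta\xi+\lambda\rho\Delta\phi|=|\ip{z}{\xi-\lambda\phi}|\le CD\|z\|_1+CBe^{-B/2}D=o(D).
\]
Hence $D\le(1-c+o(1))D$, so $D=0$. By \eqref{eq:H}, rows on the same side are equal.

Suppose finally that $A/B\to1$. Take $x\in\Omega_i$ and $x'=x_i$. The row $W_{x_i}$ is within $O(\delta)$ in $L^1$ of $0$ or of $1$ on $\Omega_*$. By \eqref{eq:stiff} and Lemma~\ref{lem:delta}, one of $\|z_+\|_1$ and $\|z_-\|_1$ is therefore $o(1/A)$. By \eqref{eq:diff} and \eqref{eq:ptwise},
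\[
-CA\|z_+\|_1\le\Delta L\le CA\|z_-\|_1 .
\]
If $\|z_-\|_1=o(1/A)$, this gives $z_+\le CA\|z_-\|_1W_{x_i}(1-W_{x_i})$. Then $\|z_+\|_1\le CA\delta\|z_-\|_1=o(\|z_-\|_1)$. The same implication holds with the signs exchanged. Applying both gives $z=0$. This completes the proof of Proposition~\ref{prop:low}.

\section{Densities above one half}\label{sec:high}

Put $\eps=1-q$ and $\Gamma=\Gamma(\eps)$. We allow $\eps$ to tend to zero arbitrarily fast.

\begin{proposition}\label{prop:high}
If $q\ge\frac12+c$, then the conclusion of Theorem~\ref{thm:main}(b) holds for large $\ell$.
\end{proposition}

Call a quantity \emph{negligible} if it is $O((\eps/\ell)^K)$ for every fixed $K$, and \emph{tame} if it is $O((\ell/\eps)^K)$ for some fixed $K$. The letter $\nu$ denotes a negligible quantity of either sign, which may change at each occurrence. A tame multiple of a negligible quantity is negligible. Both $(\eps/q)^{c\ell}$ and $e^{-\sqrt\ell\,\Gamma}$ are negligible. So Fact~\ref{fact:ent}(c) gives
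\begin{equation}\label{eq:Slip}
|S(u)-S(v)|\le\sqrt\ell\,\Gamma\,|u-v|+\nu .
\end{equation}

\subsection{The limiting problem}

The numerator in \eqref{eq:gammastar} is $\EE I_\eps(U)$ for the graphon $U$ that equals $\eps/s_i$ on the square of the $i$th part and vanishes elsewhere. Call this the \emph{block model} of $(s_i)$. It is \emph{$\eps$-regular}, meaning that all rows have integral $\eps$. Its nonzero spectrum is $\eps$ with multiplicity $k$. Put
\[
\Xi(u)=S(u)-\Gamma u(1-u),\qquad\kappa(y)=y\log(1+1/y).
\]
The function $\kappa$ is increasing and concave, and $\kappa(0.39)<\frac12<\kappa(0.5)$.

\begin{fact}\label{fact:blocks}
The function $\gamma^*$ is upper semicontinuous, and $c\Gamma\le\gamma^*\le\Gamma$. A minimizer in \eqref{eq:gammastar} with $k=2$ requires $1/\eps\le2+\sqrt2$. A minimizer with $k\ge3$ has equal parts and satisfies $k\le1/\eps\le k+1$. For $\eps=1/3$, every minimizer has two unequal parts.
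\end{fact}

\begin{proof}
The lower bound is Fact~\ref{fact:ent}(b). The series $S(u)=\log2-\sum_{j\ge1}\frac{(1-2u)^{2j}}{2j(2j-1)}$ shows that $S$, and hence $\Xi$, is a strictly concave function of $u(1-u)$. So $\Gamma(\cdot)$ decreases strictly on $(0,\frac12]$, and $\Xi(u)\ge0$ exactly when $u(1-u)\le\eps(1-\eps)$. With $u_i=\eps/s_i$ we have $\sum s_i^2u_i(1-u_i)=\eps-k\eps^2$, and thus
\[
S(\eps)-\sum s_i^2S(u_i)=\Gamma\eps^2(k-1)-\sum s_i^2\,\Xi(u_i).
\]
So $k$ equal parts give a value at most $\Gamma$ exactly when $k\le1/\eps\le k+1$. In particular $\gamma^*\le\Gamma$. A vector with $k<1/\eps$ can be perturbed along with $\eps$, and the vector with $k=1/\eps$ has value $\Gamma$. This gives upper semicontinuity.

A minimizer has $\sum s_i^2\,\Xi(u_i)\ge0$. By Jensen's inequality, $\eps-k\eps^2\le\eps(1-\eps)\sum s_i^2$. Write $s_i=(1+y_i)\eps$ and $Y=\sum y_i=1/\eps-k$. The inequality becomes
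\begin{equation}\label{eq:slack}
(k-1)Y+\frac{Y}{k+Y-1}+\sum_{i\ne j}y_iy_j\le k .
\end{equation}
For $k=2$ this gives $Y\le\sqrt2$.

Given $k$ and $Y$, a minimizer maximizes $\sum F(y_i)$, where $F(y)=(1+y)^2S(\frac1{1+y})$. We have $F'(0+)=\infty$ and $yF''(y)=2\kappa(y)-1$. So $F$ is strictly concave up to a point $y_0\in(0.39,0.5)$ and strictly convex afterwards.

Suppose that $k\ge3$ and the parts are unequal. All $y_i$ are positive, all $F'(y_i)$ are equal, and at most one $y_i$ exceeds $y_0$. So $k-1$ of them equal some $y<y_0$, and the last equals some $w>y_0$, with $\int_y^w(2\kappa(v)-1)\,dv/v=0$. Jensen's inequality gives the first bound below. The second holds because Simpson's rule overestimates the integral of an exponential:
\[
0.39<\frac{w-y}{\log(w/y)}\le\frac R6,\qquad\text{where }R=y+w+4\sqrt{yw}.
\]
By the AM--GM inequality,
\[
Y\ge2y+w\ge\tfrac49R>1,\qquad Y+2yw\ge2y+w+\tfrac43\sqrt{yw}-\tfrac29\ge\tfrac23R-\tfrac29>\tfrac43 .
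\]
So the left side of \eqref{eq:slack} exceeds $\frac43(k-1)+\frac1k\ge k$, a contradiction.

For $\eps=1/3$, both vectors with equal parts have value $\Gamma$. The one with $k=2$ has $y_i=\frac12>y_0$, so it can be improved.
\end{proof}

Define $\gamma=\theta\eps^{\ell-2}/(\ell q^{\ell-1})$. In \eqref{eq:test}, let $1-W_0$ be an optimal block model, so that $D=(k-1)\eps^\ell$. The cycle density equals $q^\ell$ at a negligible $\tau$ with $\tau\eps=(1+\nu)D/(\ell q^{\ell-1})$. This competitor and our hypothesis on $\theta$ give
\begin{equation}\label{eq:gammaup}
\gamma\le\gamma^*+\nu .
\end{equation}

\subsection{Reduction to a regular graphon}

Since $d>q>\frac12$, \eqref{eq:spectral} gives $\|V\|_2^2\le d(1-d)\le\eps q$. So $\rho-q$ is negligible, and $\|V\|_{\op}\le\rho-c$. Hence $\|\phi-1\|_2^2\le C(\rho-d)$ is negligible. The lower bound on row integrals now gives $\inf\phi\ge c$. By Lemma~\ref{lem:harnack}, $|\Delta\phi|\le C(\eps/q)^{(\ell-3)/2}$. Therefore, pointwise,
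\begin{equation}\label{eq:flat}
\phi=1+\nu,\qquad 1-W=\eps+V+\nu,\qquad\Lambda W^{\ell-1}=(1+\nu)A .
\end{equation}
The graphon $W$ takes values on both sides of $q$, so \eqref{eq:EL} shows that $A=(1+\nu)\theta$. Equivalently,
\begin{equation}\label{eq:beta}
\beta:=\Lambda\eps^{\ell-2}=(1+\nu)\ell\gamma .
\end{equation}

All rows of $1-W$ have integral $\eps+\nu$. Subtract a negligible kernel $f(x)+f(y)$ to make these integrals exactly $\eps$. Then mix in a negligible proportion of the constant $\eps$ to return to values in $[0,1]$. This gives an $\eps$-regular graphon $U$ with $U=1-W+\nu$ pointwise. In particular $\|V\|_{\op}\le\eps+\nu$.

Let $P=U/\eps$. Denote its nonzero eigenvalues by $\lambda_i\in[-1,1]$ and its orthonormal eigenfunctions by $e_i$, with $\lambda_1=1$ and $e_1=1$. Note that $\sum\lambda_i^2e_i(x)^2\le1/\eps$. Put
\[
T=\tr P^\ell-1,\qquad\eta=\sum_i(\lambda_i^2-\lambda_i^\ell),\qquad D(x)=\eps\sum_i(\lambda_i^2-\lambda_i^\ell)e_i(x)^2\ge0 .
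\]
By \eqref{eq:beats} and \eqref{eq:spectral}, $2\|V\|_2^2\le\EE I_q(W)\le\gamma\eps^{2-\ell}\tr V^\ell$. Since $0<\tr V^\ell\le\|V\|_2^\ell$, we get $\|V\|_2\ge c\eps/\Gamma$. Passing to $U$,
\begin{equation}\label{eq:key}
c\eps^2/\Gamma^2\le\EE I_\eps(U)\le\gamma\eps^2T+\nu .
\end{equation}
In particular $T>0$. By regularity, for almost every $x$,
\begin{equation}\label{eq:Phi}
\Phi(x):=\int I_\eps(U_x)-\Gamma\eps^2\sum_{i\ge2}\lambda_i^\ell e_i(x)^2=\Gamma\eps D(x)-\int\Xi(U_x).
\end{equation}
As $\gamma\le\Gamma+\nu$, \eqref{eq:key} gives
\begin{equation}\label{eq:Xi}
\int\Phi\le\nu,\qquad\text{and hence}\qquad\EE\,\Xi(U)\ge-\nu .
\end{equation}

\subsection{Approximate blocks}

For a partition into parts $\Omega_i$ of measures $s_i$, let $\Pi$ denote the operator that averages over each part.

\begin{lemma}\label{lem:coarse}
We have $\eta=o(1)$ and $\eta=O(1/\Gamma)$. There is a partition into $k\ge2$ parts with $c\eps\le s_i\le C\eps$ and $\|P-\Pi\|_{\op}=o(1)$. If $k=2$ then $1/\eps\le2+\sqrt2+o(1)$. If $k\ge3$ then $\eps/s_i\ge\frac34-o(1)$ for all $i$.
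\end{lemma}

\begin{proof}
Suppose first that $\eps\to\eps_0>0$. Let $U_0$ be a cut limit of $U$. It is $\eps_0$-regular. Let $k$ be the number of its connected components, which is the multiplicity of its eigenvalue $\eps_0$. Each component has measure at least $\eps_0$. Convergence of eigenvalues and $\sum\lambda_i^2\le1/\eps$ give $\lim T\le k-1$, so $k\ge2$ by \eqref{eq:key}. By convexity, semicontinuity, \eqref{eq:gammaup} and \eqref{eq:key},
\[
\gamma^*(\eps_0)\eps_0^2(k-1)\le\EE I_{\eps_0}(U_0)\le\lim\EE I_\eps(U)\le\gamma^*(\eps_0)\eps_0^2\lim T .
\]
So equality holds throughout, and $U_0$ is an optimal block model. Since $I_{\eps_0}(u)-2u^2$ is convex, we also get $\|U\|_2\to\|U_0\|_2$. Thus $U\to U_0$ in $L^2$ after relabeling. Both $\sum\lambda_i^2$ and $\sum\lambda_i^\ell$ tend to $k$, and the lemma follows from Fact~\ref{fact:blocks}.

For the rest of the proof, suppose that $\eps\to0$.

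\emph{Step 1: a distance.} Let $\sum'$ run over the $i\ge2$ with $\lambda_i>0$. Define
\[
N(x,y)=\eps\sum{}'\lambda_i^\ell e_i(x)e_i(y),\qquad r(x)=N(x,x),\qquad\dist(x,y)^2=r(x)+r(y)-2N(x,y).
\]
Call a pair \emph{near} if its distance is at most $\frac1{16}$, and \emph{far} otherwise. We have
\[
\EE[U\dist^2]=2\eps^2\sum{}'\lambda_i^\ell(1-\lambda_i)\le2\eps^2\eta/(\ell-2).
\]
Together with \eqref{eq:Slip}, this gives
\begin{equation}\label{eq:far}
\int_{\rm far}U\le C\eps^2\eta/\ell,\qquad\int_{\rm far}\Xi(U)_+\le o(\Gamma\eps^2\eta)+\nu .
\end{equation}
Let $Z=\{r\le\frac1{16}\}$ and $m=1-|Z|$. If $x\notin Z$ and $\dist(x,y)\le\frac18$, then $N(x,y)\ge r(x)/2$. Since $\|N_x\|_2^2\le\eps r(x)$, the ball of radius $\frac18$ about any $x\notin Z$ has measure $O(\eps)$.

\emph{Step 2: the set $Z$ is small.} Fix $x\in Z$ and let $f=\eps\sum'\lambda_i^{\ell-1}e_i(x)e_i$. Then $\int f=0$, $\ip{U_x}{f}=\eps r(x)$ and $\|f\|_2^2\le\eps r(x)$. By Cauchy--Schwarz, $|f|\le\frac14$. Apply the inequality $uv\le I_\eps(u)+\eps(e^v-1)$ with $u=U_x$ and $v=3\Gamma f$. It gives
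\[
3\Gamma\eps r(x)\le\int I_\eps(U_x)+C\Gamma^2e^{3\Gamma/4}\eps^2r(x)=\int I_\eps(U_x)+o(\Gamma\eps r(x)).
\]
Hence $\Phi(x)\ge\frac12\int I_\eps(U_x)$. Also $\eps D(x)\le2\|U_x-\eps\|_2^2$. So Fact~\ref{fact:ent}(b) yields
\[
\Phi(x)\ge\tfrac14\int I_\eps(U_x)+c\Gamma\eps D(x)\qquad(x\in Z).
\]
For $x\notin Z$ we use the last expression in \eqref{eq:Phi}. On near pairs we bound $\Xi$ by its maximum, which is $O(\eps)$, and on far pairs we use \eqref{eq:far}. Integrating over $x$ and using \eqref{eq:Xi}, we obtain
\begin{equation}\label{eq:Z}
\int_{Z\times[0,1]}I_\eps(U)+\Gamma\eps^2\eta\le C\eps^2m+\nu .
\end{equation}
Every row has $\int I_\eps(U_x)\le S(\eps)$. So the lower bound in \eqref{eq:key} forces $m\ge\eps^2$, and the term $\nu$ in \eqref{eq:Z} can be absorbed. In particular $\eta\le Cm/\Gamma$.

Within $Z\times Z^c$, the near pairs have measure $O(\eps m)$. By \eqref{eq:far}, the far pairs with $U>\eps/2$ have measure $o(\eps m)$. On the remaining pairs $I_\eps(U)\ge c\eps$, so they have measure $O(\eps m)$ by \eqref{eq:Z}. Thus $|Z|=O(\eps)$.

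\emph{Step 3: most rows are almost indicators.} By Steps 1 and 2, the vertices near any given vertex have measure $O(\eps)$. So $\EE\,\Xi(U)_+=O(\eps^2)$, and \eqref{eq:Xi} gives $\EE\,\Xi(U)_-=O(\eps^2)$. For $\sqrt\eps\le u\le1-\sqrt\eps$ we have $\Xi(u)\le-\Gamma u(1-u)/3$. Hence pairs with values in this range contribute $o(\eps^2)$ to $\EE[U(1-U)]$. So do far pairs. The other pairs contribute $O(\eps^{3/2})$ in each row. Also $\int D=\eps\eta=o(\eps)$. By Markov's inequality, all $x$ outside a set of measure $o(\eps)$ satisfy
\[
\int U_x(1-U_x)=o(\eps)\qquad\text{and}\qquad D(x)=o(1).
\]
Call these vertices \emph{good}.

\emph{Step 4: the partition.} For good $x$, let $J_x=\{U_x>\frac12\}$. Then $\|U_x-1_{J_x}\|_1=o(\eps)$. Since $\lambda^2-\lambda^3\le2(\lambda^2-\lambda^\ell)$ on $[-1,1]$,
\[
\ip{U_x}{UU_x}\ge\eps\|U_x\|_2^2-2\eps^2D(x)=(1-o(1))\eps^2 .
\]
So $U$ has density $1-o(1)$ on $J_x^2$. By regularity, all but $o(\eps)$ of the $y\in J_x$ satisfy $\|U_y-U_x\|_1=o(\eps)$.

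It follows that the $L^1$ distance between two good rows is either $o(\eps)$ or $(2-o(1))\eps$. The first alternative is therefore an equivalence relation on the good vertices. The class of $x$ contains all but $o(\eps)$ of $J_x$. Its measure is at most $(1+o(1))\eps$, because each of its members sends mass $(1-o(1))\eps$ into $J_x$.

Take these classes as parts, and add the other vertices to the first part. Then $s_i=(1+o(1))\eps$, and good rows of $P-\Pi$ have $L^1$ norm $o(1)$. By Schur's test, the restriction of $P-\Pi$ to pairs of good vertices has operator norm $o(1)$. The rest of $P-\Pi$ has $L^2$ norm $o(1)$.
\end{proof}

Next we improve the error from $o(1)$ to negligible. The reason is that mass between different parts lowers $T$ by far more than it gains in entropy.

\begin{lemma}\label{lem:fine}
After changing each part by a set of measure $o(\eps)$, the norm $\|P-\Pi\|_2$ is negligible. Moreover $\gamma=\gamma^*+\nu$.
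\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues near $1$. By Lemma~\ref{lem:coarse}, for $i\le k$ the number $1-\lambda_i$ is both $o(1/\ell)$ and $O(1/(\ell\Gamma))$. For $i>k$, the number $\lambda_i^2$ is both $o(1)$ and $O(1/\Gamma)$. Put $\zeta=\sum_{i\le k}(1-\lambda_i)$ and $j=\lceil\sqrt\ell\,\Gamma\rceil$.

The functions $F_i=P^j1_{\Omega_i}$ are nonnegative and sum to $1$. They satisfy $\|F_i-1_{\Omega_i}\|_2^2=o(\eps)$. Their energies $\cE_i=\iint U(x,y)(F_i(x)-F_i(y))^2\,dx\,dy$ satisfy
\[
\sum_i\cE_i\le C\eps^2\tr\bigl(P^{2j}-P^{2j+1}\bigr)\le C\eps^2\zeta+\nu .
\]
The set $\{\frac18<F_i<\frac78\}$ has measure $o(\eps)$, so every row has mass at least $\eps/2$ outside it. Hence $\eps\,|\{\frac14<F_i<\frac34\}|\le C\cE_i$. It follows that the mass of $U$ leaving $\Omega_i'=\{F_i>\frac12\}$ is at most $C\cE_i$.

The sets $\Omega_i'$ are disjoint. The uncovered set $R$ meets each $\Omega_i$ in measure $o(\eps)$, so $\ip{1_R}{P1_R}=o(|R|)$. Hence $\eps|R|\le C\sum\cE_i$. Use $\Omega_i'\cup(R\cap\Omega_i)$ as the new parts, again denoted by $\Omega_i$. Let $b_i$ be the mass of $U$ leaving $\Omega_i$. We have shown that
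\[
b:=\sum_i b_i\le C\eps^2\zeta+\nu .
\]

Let $u_i=\eps/s_i-b_i/s_i^2$ be the average of $U$ on $\Omega_i^2$. Let $X$ equal $U-u_i$ on each $\Omega_i^2$ and $0$ elsewhere. Write $\mathrm{err}$ for any term of the form $O(\sqrt\ell\,\Gamma b)+\nu$. We claim that
\begin{equation}\label{eq:lower}
\EE I_\eps(U)\ge S(\eps)-\sum s_i^2S(u_i)+2\|X\|_2^2-\mathrm{err}\ge\gamma^*\eps^2(k-1)+2\|X\|_2^2-\mathrm{err}.
\end{equation}
The first inequality follows from $S''\le-4$ and \eqref{eq:Slip}. For the second, note that $u_i\le1$ gives $\sum(\eps-s_i)_+=O(b/\eps)$. If $k\eps\le1$, there is a vector $(s_i')$ allowed in \eqref{eq:gammastar} with $\sum|s_i-s_i'|=O(b/\eps)$. By \eqref{eq:Slip}, the sums $\sum s_i^2S(u_i)$ and $\sum(s_i')^2S(\eps/s_i')$ differ by $\mathrm{err}$. If $k\eps>1$, then $\sum|s_i-\eps|=O(b/\eps)$. In that case $\sum s_i^2S(u_i)=\mathrm{err}$ and $\gamma^*\eps^2(k-1)\le\Gamma\eps^2(k-1)\le S(\eps)+\mathrm{err}$. This proves \eqref{eq:lower}.

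Comparing $U$ with a kernel of rank $k$ gives $\eps^2\sum_{i>k}\lambda_i^2\le\|X\|_2^2+b$. Therefore
\[
\eps^2T\le\eps^2(k-1)-\tfrac12\ell\eps^2\zeta+o(1/\Gamma)(\|X\|_2^2+b).
\]
Combine this with \eqref{eq:gammaup}, \eqref{eq:key} and \eqref{eq:lower}. We get $\|X\|_2^2+c\ell\Gamma b\le\mathrm{err}$. So $b$ and $\|X\|_2$ are negligible, and hence so is $\|P-\Pi\|_2$. The same inequalities now give $\gamma\ge\gamma^*-\nu$.
\end{proof}

\subsection{Exact blocks}

By \eqref{eq:beta} and Lemma~\ref{lem:fine}, $c\ell\Gamma\le\beta\le C\ell\Gamma$ and $1/A$ is negligible. Also, in operator norm,
\begin{equation}\label{eq:Vpower}
\Lambda V^{\ell-2}=\beta(\Pi-1\otimes1)+\nu .
\end{equation}
The number $M$ in Lemma~\ref{lem:harnack} is at most $\Lambda\|V\|_{\op}^{\ell-3}\|z\|_2$, which is a tame multiple of $\|z\|_2$. Hence $A(\phi-1)$ and $L(W)$ are tame. By \eqref{eq:EL}, so is $A-L(p)$.

\begin{lemma}\label{lem:exact}
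After moving a set of negligible measure between the parts, $W$ is constant on each $\Omega_i\times\Omega_j$.
\end{lemma}

\begin{proof}
Outside a set of negligible measure, the row $U_x$ of a vertex $x\in\Omega_i$ is negligibly close to $u_i1_{\Omega_i}$ in $L^2$. Call such vertices \emph{typical}. The function $\alpha=A\phi-L(p)$ is tame. By Lemma~\ref{lem:harnack}, it equals $\alpha_i+\nu$ on the typical vertices of $\Omega_i$, for some number $\alpha_i$. Completing the square, we have
\[
G(W_x)=\mathrm{const}-\int S(W_x)+\int\alpha W_x+\frac{A\rho}2(\phi(x)-1)^2-\frac\Lambda2\ip{W_x}{V^{\ell-2}W_x}.
\]
The term containing $(\phi(x)-1)^2$ is negligible. Put $m_i=\eps^{-1}\int_{\Omega_i}U_x$, so that $\sum m_i=1$. Since $G(W_x)$ does not depend on $x$, \eqref{eq:Vpower} shows that for some number $G_0$ and all $x$,
\[
\int S(U_x)+\eps\sum_i\alpha_im_i+\frac{\beta\eps^2}2\sum_i\frac{m_i^2}{s_i}=G_0+\nu .
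\]
For a typical vertex of $\Omega_i$ this reads $s_iS(u_i)+\eps\alpha_i+\beta\eps^2/(2s_i)=G_0+\nu$. Average these equations with weights $m_i$ and subtract. Using concavity, Fact~\ref{fact:ent}(d) and \eqref{eq:Slip}, we get
\[
c\beta\eps\sum_i m_i(1-m_i)\le\sum_i s_i\bigl(S(m_iu_i)-m_iS(u_i)\bigr)+\nu\le C\sqrt\ell\,\Gamma\eps\sum_i m_i(1-m_i)+\nu .
\]
So for every $x$, some $m_i$ equals $1-\nu$. Move $x$ to the corresponding part. Typical vertices do not move.

Now let $x,x'\in\Omega_i$. By \eqref{eq:diff} and \eqref{eq:Vpower},
\[
\cE:=\int z\,\Delta L+\frac A\rho\ip z\phi^2\le\beta\|\Pi z\|_2^2+\nu\|z\|_2^2 .
\]
We have $z\,\Delta L\ge z^2/\max(1-W_x,1-W_{x'})$. So $\|z\|_2^2\le\cE$, and Cauchy--Schwarz gives $(\int_{\Omega_i^c}|z|)^2\le\nu\cE$. Since $1/A$ and $\phi-1$ are negligible, also $(\int z)^2\le\nu\cE$. Hence $\|\Pi z\|_2^2\le\nu\cE$. Thus $\cE\le\nu\cE$, and $z=0$.
\end{proof}

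This proves Proposition~\ref{prop:high} when $k=2$.

\subsection{Equal blocks}

Let $k\ge3$. From now on $U_{ij}$ denotes the value of $1-W$ on $\Omega_i\times\Omega_j$, and $u_i=U_{ii}$. So $U_{ij}$ is negligible for $i\ne j$, and $u_i\ge\frac34-o(1)$. Let $\phi_i$ and $K_{ij}$ be the block values of $\phi$ and $\Lambda V^{\ell-1}$. The $K_{ij}$ are tame, and \eqref{eq:EL} reads
\begin{equation}\label{eq:ELblock}
L(U_{ij})=A\phi_i\phi_j+K_{ij}-L(p).
\end{equation}

Fix a transposition of the indices. In this subsection $\Delta$ denotes the change of an indexed quantity under that transposition. Let $D$ be the largest of the numbers $|\Delta s_i|$, $|\Delta\phi_i|$, $|\Delta U_{ij}|$ and $|\Delta L(u_i)|$. Call a quantity \emph{small} if it is at most $\nu D$ in absolute value. We show that $D$ is small, and hence zero.

In an orthonormal basis, $V$ is the matrix with entries $\sqrt{s_is_j}(\rho\phi_i\phi_j-1+U_{ij})$. Its norm is at most $\eps+\nu$. Telescoping the powers shows that $\Delta K_{ij}$ is a tame multiple of $D$. By \eqref{eq:ELblock} with $i=j$, so is $A\Delta\phi_i$. By \eqref{eq:ELblock} again, so is every $\Delta L(U_{ij})$. Put
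\[
\chi(u)=-2S(u)-uL(u)=u\log u+(2-u)\log(1-u).
\]
Since $1/A$ and the off-diagonal $U_{ij}$ are negligible, we conclude that
\begin{equation}\label{eq:small}
\Delta\phi_i\text{ is small,}\qquad\Delta U_{ij}\text{ and }\Delta\chi(U_{ij})\text{ are small for }i\ne j.
\end{equation}

Let $\eps_i=\sum_js_jU_{ij}=\eps+\nu$ and $\bar\phi=\int\phi$. The equation $W\phi=\rho\phi$ says that
\[
\eps_i\phi_i=\bar\phi-\rho\phi_i-\sum_js_jU_{ij}(\phi_j-\phi_i).
\]
So $\Delta\eps_i$ is small, and therefore $\Delta(s_iu_i)$ is small.

Next, by \eqref{eq:EL} and \eqref{eq:Grow}, the sum $\sum_js_j\chi(U_{ij})+R_i$ does not depend on $i$, where $R=\Lambda W^{\ell-1}1-L(p)W1$. Let $g=1-\bar\phi\phi$, which is orthogonal to $\phi$. Let $\eps'=A/L(p)-\rho=\eps+\nu$. Substituting $1=\bar\phi\phi+g$ gives
\[
R_i=\mathrm{const}+L(p)(\eps_i-\eps')g_i+L(p)\sum_js_jU_{ij}(g_j-g_i)+\sum_js_jK_{ij}g_j .
\]
Here $L(p)g_i$ is tame, $L(p)\Delta g_i$ is a tame multiple of $D$, and $1/L(p)$ is negligible. By \eqref{eq:small} and the bound on $\Delta\eps_i$, each of the three terms changes by a small amount. So $\Delta R_i$ is small, and therefore $\Delta(s_i\chi(u_i))$ is small.

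Dividing $s_i\chi(u_i)$ by $s_iu_i$, we find that $\Delta(\chi(u_i)/u_i)$ is small. A direct computation gives
\[
\frac{d(\chi(u)/u)}{dL(u)}=2\kappa\Bigl(\frac{1-u}u\Bigr)-1 .
\]
This is at most $2\kappa(0.39)-1<0$ for $u\ge\frac34-o(1)$. So $\Delta L(u_i)$ is small, and then so are $\Delta u_i$ and $\Delta s_i$. Thus $D=0$. As the transposition was arbitrary, $W=\BAL^k_{a,b}$ with $a<b$.

It remains to bound $k$. The common value $u$ of the $u_i$ equals $k\eps+\nu$, so $k\le1/\eps+\nu$. By \eqref{eq:Xi}, $\Xi(u)\ge-\nu$. If $1-u\ge1.05\,\eps$, we would have
\[
\Xi(u)=u(1-u)\bigl(\Gamma(1-u)-\Gamma(\eps)\bigr)\le-c\eps .
\]
Hence $1/\eps\le k+1.1$ for large $\ell$. This proves Proposition~\ref{prop:high}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:low} and~\ref{prop:high} show that there is no sequence of counterexamples to (b) with $\ell\to\infty$. For (a), take a competitor that attains $\theta_\ell(q)$, and define $p$ by $L(p)=L(q)+\theta_\ell(q)$. By \eqref{eq:shift}, this competitor is a non-constant minimizer of $\LT_p(C_\ell,q)$. By (b), it lies in $\cB$.
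\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
Consider the set of $(p,q)$ defined by
\[
k+0.5<\frac1{1-q}<k+0.8,\qquad\theta_\ell(q)<L(p)-L(q)<(1+(1-q)^\ell)\,\theta_\ell(q).
\]
It is open and nonempty, since $\theta_\ell$ is continuous and positive. On it the constant is not a minimizer, and Theorem~\ref{thm:main}(b) allows only $k$ blocks.

Let $Q_j$ be the set of $q$ for which a graphon with $j$ blocks attains $\theta_\ell(q)$. By the proof of Theorem~\ref{thm:general}, a limit of such graphons is again an optimal competitor. In particular it is non-constant, so it still has $j$ blocks. Thus $Q_j$ is closed in $(0,1)$. The interval $k+0.6\le1/(1-q)\le k+1.6$ is covered by $Q_k$ and $Q_{k+1}$, and it meets both. So they intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Apply Lemma~\ref{lem:fine} to any sequence of boundary points with $q\ge\frac12+c$. The identity $\gamma=\gamma^*+\nu$ gives the stated formula. For $q=2/3$, the proof of Lemma~\ref{lem:coarse} shows that every subsequential limit of the block sizes is a minimizer in \eqref{eq:gammastar}. By Fact~\ref{fact:blocks}, such a limit has two unequal parts.
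\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item \textbf{Short cycles.} Our proof uses compactness and gives no value for $\ell_0$. Does Theorem~\ref{thm:main}(a) hold for every odd $\ell$, and in particular for the triangle?

The graphons $\BAL^2_{a,b}$ used in \cite{Zhao} do not give the whole boundary for any odd $\ell\ge3$. Indeed, a competitor of this form has $0<\delta:=(b-a)/2<\eps$, $\EE I_q(W)\ge\delta^2/(4\eps)$ and $\EE W-q\le\delta^\ell/(\ell q^{\ell-1})$. Its ratio is thus at least of order $\eps^{1-\ell}$ as $\eps\to0$. With $\lfloor1/\eps\rfloor$ equal blocks, \eqref{eq:test} gives the smaller ratio $O(\eps^{2-\ell}\log(1/\eps))$.

\item \textbf{Far from the boundary.} Determine the minimizers of $\LT_p(C_\ell,q)$ in the whole symmetry breaking region. As $p\to1$ with $q$ fixed, this contains the problem of minimizing the $C_\ell$-density at a given edge density.

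\item \textbf{Other graphs.} For which $H$ is the number of blocks unbounded along the curve $q_H$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.} 32 (2011), 1000--1017.

\bibitem{Chin} B. Chin, A first order phase transition for lower tails in sparse random graphs, arXiv:2610.27457.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HLM} P. van der Hoorn, G. Lippner and E. Mossel, Regular graphs with linearly many triangles, arXiv:1904.02212.

\bibitem{HL} D. Huang and S. Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879.

\bibitem{IKY} S. Im, T. Kim and H. Yang, Goodman-type lower bounds for odd cycles I: The dense regime, arXiv:2610.18277.

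\bibitem{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun, The phases of large networks with edge and triangle constraints, \emph{J. Phys. A} 50 (2017), 435001.

\bibitem{KS} G. Kozma and W. Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023), 665--698.

\bibitem{KP} M. Kwan and H. T. Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\bibitem{Lov} L. Lov\'asz, \emph{Large networks and graph limits}, American Mathematical Society, 2012.

\bibitem{LZ} E. Lubetzky and Y. Zhao, On replica symmetry of large deviations in random graphs, \emph{Random Structures Algorithms} 47 (2015), 109--146.

\bibitem{NRS} J. Neeman, C. Radin and L. Sadun, Typical large graphs with given edge and triangle densities, \emph{Probab. Theory Related Fields} 186 (2023), 1167--1223.

\bibitem{Raz} A. A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

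\bibitem{YRF} M. Yin, A. Rinaldo and S. Fadnavis, Asymptotic quantization of exponential random graphs, \emph{Ann. Appl. Probab.} 26 (2016), 3251--3285.

\bibitem{Zhao} Y. Zhao, On the lower tail variational problem for random graphs, \emph{Combin. Probab. Comput.} 26 (2017), 301--320.

\end{thebibliography}

\end{document}
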